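\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Au}{\widetilde{\mathcal{A}}^{u}}
\newcommand{\SMA}{\mathcal{S}^{\A}_{\M}(0,\infty)}
\newcommand{\SM}{\mathcal{S}_{\M}(0,\infty)}
\newcommand{\CM}{C_{\M}[0,\infty)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lc}{\operatorname{(lc)}}
\newcommand{\wlc}{\operatorname{(wlc)}}
\newcommand{\dc}{\operatorname{(dc)}}
\newcommand{\mg}{\operatorname{(mg)}}
\newcommand{\nq}{\operatorname{(nq)}}
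\newcommand{\sm}{\operatorname{(sm)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Stieltjes moment mapping for arbitrary weight sequences]{The Stieltjes moment mapping in Gelfand-Shilov spaces for arbitrary weight sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest solid space containing the image of the Stieltjes moment mapping on a Gelfand-Shilov space, and the largest solid space contained in it. This gives the optimal growth condition for solvability and a characterization of surjectivity, with no assumption such as moderate growth or derivation closedness. Spaces of Beurling type and continuous linear right inverses are treated in the same generality. Finally, we solve the Borel-Ritt problem for uniform asymptotic expansions, for every log-convex weight sequence and every opening.
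\end{abstract}

\maketitle

\section{Introduction}

Every sequence of complex numbers is the moment sequence of a signed or complex measure on the half-line, as was shown by Boas \cite{Boas} and P\'olya \cite{Polya}. A.~J.~Dur\'an \cite{Duran} proved that the equations
\begin{equation}\label{problem}
\mu_p(\varphi):=\int_0^\infty x^p\varphi(x)\dd x=c_p,\qquad p\in\N=\{0,1,2,\dots\},
\end{equation}
can even be solved by a Schwartz function supported in $[0,\infty)$. Once the decay of $\varphi$ is prescribed, the data $c_p$ are no longer free, and one wants to know how fast they may grow.

We consider this question for the Gelfand-Shilov spaces $\SMA\subseteq\SM$ and the larger space $\CM$ of continuous functions. Their elements satisfy $x^p|\varphi(x)|\le Ch^pp!M_p$ for a given weight sequence $\M=(M_p)_p$ (all definitions are in Section \ref{sect-prelim}). We write $\cM(\varphi)=(\mu_p(\varphi))_p$, and $\Lambda_\M$ for the space of sequences with $|c_p|\le Ch^pp!M_p$ for some $C,h>0$.

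After work on Gevrey and strongly regular sequences \cite{CKY,LS}, Debrouwere, Jim\'enez-Garrido and Sanz \cite[Thm.~3.5]{DJS} proved that, for $\M$ log-convex and of moderate growth, $\cM$ maps these spaces onto $\Lambda_\M$ exactly when Thilliez's index satisfies $\gamma(\M)>1$. Debrouwere \cite{Deb} weakened the hypotheses to weak log-convexity and derivation closedness $\dc$, and he also settled the Beurling case and the existence of right inverses under these hypotheses. Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl \cite{JMSS} (see also \cite{MC}) went beyond $\dc$ by enlarging the target space. They work with the shifted sequence $(M_{p+1})_p$ under the condition
\[
\sm\qquad \log(m_{p+1}/m_p)\le C_0H^{p+1},\qquad\text{where } m_p=M_{p+1}/M_p,
\]
and they also have results for some sequences of fast and regular growth that violate it.

Our purpose is to remove all such restrictions, and also to determine which growth of the data is admissible when surjectivity fails. Put $\ell_k=(k+1)m_k$ and
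\begin{equation}\label{two}
p!M^*_p=\int_0^\infty x^p\prod_{k=0}^\infty\min\Big\{1,\frac{\ell_k}{x}\Big\}\dd x,\qquad
p!M^\sharp_p=\int_0^\infty x^p\prod_{k=0}^\infty\Big(1+\sqrt{\frac{x}{\ell_k}}\Big)^{-2}\dd x.
\end{equation}
We assume only that $(\ell_k)_k$ is nondecreasing, which is a normalization (Remark \ref{normal}). For each of the three spaces $E$ we prove that
\[
\Lambda_{\M^\sharp}\subseteq\cM(E)\subseteq\Lambda_{\M^*},
\]
and that neither inclusion can be improved by any growth condition. In particular, \eqref{problem} is solvable in $E$ for all data in $\Lambda_\NN$ if and only if $N_p\le Ch^pM_p^\sharp$ for some $C,h>0$. The two spaces coincide precisely when $\gamma((p!M_p)_p)>2$, which for log-convex $\M$ means $\gamma(\M)>1$. Since $\M^*$ is equivalent to $\M$ under $\dc$, and to $(M_{p+1})_p$ under $\sm$, this extends the earlier surjectivity criteria to all weight sequences. When the two spaces differ, the image is not solid. It then has no description by growth conditions, and we do not offer one of another kind.

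The proofs do not pass through a Borel or Borel-Ritt theorem. Solutions come from duality and an estimate for the coefficients of a polynomial in terms of an outer function. This idea is due to Carleson \cite{Carleson}, who worked with a weighted $L^2$ norm on the line; see also \cite[Sect.~3]{NRS}. We need an $L^1$ version, which keeps the logarithmic factors that matter when $\sm$ fails. The main new step is the converse estimate, Proposition \ref{rigid}. Our model for an optimal result with two weight sequences is the solution of the mixed Borel problem by Schmets and Valdivia \cite{SV2} and Schindl \cite{Schindl}; see \cite{JSSram,JSSmix} for ramified and sectorial versions.

Section \ref{sect-prelim} fixes the notation and contains the auxiliary estimates. The main results, Theorems \ref{image} and \ref{surj}, are in Section \ref{sect-main}. In Section \ref{sect-right} we remove $\dc$ from the results of \cite{Deb} on the Beurling case and on right inverses for $\cM$. Section \ref{sect-BR} concerns the asymptotic Borel mapping for uniform expansions in a sector of opening $\pi\beta$. Its surjectivity for $\beta<\gamma(\M)$ was proved, after \cite{SV1}, under moderate growth \cite{Thilliez}, under $\dc$ \cite{JSSreg} and under $\sm$ \cite{MC}, and the value $\beta=\gamma(\M)$ was left undecided in some cases \cite{JSS,JSSreg}. We show that $\beta<\gamma(\M)$ is necessary and sufficient for every log-convex weight sequence.

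\section{Preliminaries}\label{sect-prelim}

\subsection{Weight sequences}
We follow the terminology of \cite{DJS}. A \emph{weight sequence} is a positive sequence $\M$ with $M_0=1$ and $m_p=M_{p+1}/M_p\to\infty$. We put $\widehat\M=(p!M_p)_p$ and consider the conditions
\begin{itemize}
\item[$\lc$] $(m_p)_p$ is nondecreasing;
\item[$\wlc$] $\widehat\M$ satisfies $\lc$;
\item[$\nq$] $\sum_p1/((p+1)m_p)<\infty$;
\item[$\dc$] $m_p\le C_0H^{p+1}$ for some $C_0,H\ge1$.
\end{itemize}
For nonnegative sequences, $\NN\subset\NN'$ means that $N_p\le Ch^pN'_p$ for some $C,h>0$, and $\NN\approx\NN'$ means that $\NN\subset\NN'\subset\NN$. Let $\Lambda_{\NN,h}$ be the Banach space of all $c\in\C^\N$ with $|c_p|\le Ch^pp!N_p$, normed by the least such $C$. We set $\Lambda_\NN=\bigcup_h\Lambda_{\NN,h}$ and $\Lambda_{(\NN)}=\bigcap_h\Lambda_{\NN,h}$. Each of the inclusions $\Lambda_\NN\subseteq\Lambda_{\NN'}$ and $\Lambda_{(\NN)}\subseteq\Lambda_{(\NN')}$ is equivalent to $\NN\subset\NN'$. The unit vectors of $\C^\N$ are denoted by $e_p$.

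Let $\LL$ be a weight sequence satisfying $\lc$, with quotients $\ell_p=L_{p+1}/L_p$. Its index $\gamma(\LL)\in[0,\infty]$ is the supremum of all $\mu\geq 0$ for which there is $a>0$ with $\ell_p/(p+1)^\mu\le a\ell_q/(q+1)^\mu$ whenever $p\le q$. For $\beta>0$ it is known \cite[Sect.~3]{JSSind} (see also \cite[Sect.~2.2]{DJS}) that
\begin{equation}\label{index}
\gamma(\LL)>\beta\quad\Longleftrightarrow\quad\sup_{p\in\N}\frac1{p+1}\sum_{k\ge p}\Big(\frac{\ell_p}{\ell_k}\Big)^{1/\beta}<\infty .
\end{equation}
If $\M$ satisfies $\lc$, the definition shows that $\gamma(\widehat\M)>2$ if and only if $\gamma(\M)>1$.

\subsection{Auxiliary functions}\label{sub-aux}
Let $\ell=(\ell_k)_k$ be a positive sequence tending to infinity, not necessarily monotone, and let $\beta>0$. For $r>0$ put
\[
w(r)=\prod_k\min\Big\{1,\frac{\ell_k}r\Big\},\quad
g_\beta(r)=\prod_k\Big(1+\Big(\frac r{\ell_k}\Big)^{\frac1\beta}\Big)^{-\beta},\quad
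\sigma_\beta(r)=\sum_k\min\Big\{1,\Big(\frac r{\ell_k}\Big)^{\frac1\beta}\Big\},
\]
and $w(0)=g_\beta(0)=1$. A superscript, as in $w^{\ell'}$, indicates that another sequence is used. Comparing factors gives
\begin{equation}\label{gw}
e^{-\beta\sigma_\beta(r)}w(r)\le g_\beta(r)\le w(r).
\end{equation}
If $\sum_k\ell_k^{-1/\beta}=\infty$, then $g_\beta=0$ and $\sigma_\beta=\infty$ on $(0,\infty)$. Otherwise $\sigma_\beta$ increases continuously from $0$ to $\infty$, and the classical product $G_\beta(\zeta)=\prod_k(1+\zeta\ell_k^{-1/\beta})^{-\beta}$ is holomorphic and zero-free near $\{\re\zeta\ge0\}$. Since $\max\{1,|z|\}\le|1+z|\le1+|z|$ for $\re z\ge0$, we have
\begin{equation}\label{G}
g_\beta(|\zeta|^\beta)\le|G_\beta(\zeta)|\le w(|\zeta|^\beta),\qquad\re\zeta\ge0.
\end{equation}
We define
\[
L_p^*=\int_0^\infty r^pw(r)\dd r,\qquad L_p^\sharp=\int_0^\infty r^pg_2(r)\dd r,\qquad L_p^{[\beta]}=\sup_{r\ge0}r^pg_\beta(r).
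\]

For the rest of this subsection, $\ell$ is the sequence of quotients of a weight sequence $\LL$ satisfying $\lc$. Then $w(r)=\min_nL_n/r^n$, and the minimum is attained at $n$ when $\ell_{n-1}\le r\le\ell_n$ (with $\ell_{-1}=0$). In particular, $r^pw(r)$ is nondecreasing on $[0,\ell_p]$ and has maximum $L_p=\ell_p^pw(\ell_p)$. It follows that
\[
\frac{L_{p+1}}{p+1}\le\int_0^{\ell_p}r^pw\le L_{p+1},\qquad
\int_{\ell_p}^{\ell_{p+1}}r^pw=L_{p+1}\log\frac{\ell_{p+1}}{\ell_p},\qquad
\int_{\ell_{p+1}}^\infty r^pw\le L_{p+1}.
\]
Therefore
\begin{equation}\label{star}
\frac1{p+1}+\log\frac{\ell_{p+1}}{\ell_p}\le\frac{L_p^*}{L_{p+1}}\le2+\log\frac{\ell_{p+1}}{\ell_p},
\qquad L_p^*\le(p+2)\int_0^{\ell_{p+1}}r^pw(r)\dd r.
\end{equation}

\begin{lemma}\label{lem-index}
$(a)$ $\gamma(\LL)>\beta$ if and only if $\LL\subset\LL^{[\beta]}$.

$(b)$ $\gamma(\LL)>2$ if and only if $\LL^*\subset\LL^\sharp$.
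\end{lemma}
\begin{proof}
In $(b)$ take $\beta=2$. We may assume $\sum_k\ell_k^{-1/\beta}<\infty$, since otherwise both conditions fail. Put $S_p=\sum_{k\ge p}(\ell_p/\ell_k)^{1/\beta}$, so that $\sigma_\beta(\ell_p)=p+S_p$. If $\gamma(\LL)>\beta$, then $\sigma_\beta(\ell_p)=O(p+1)$ by \eqref{index}. By \eqref{gw} and \eqref{star},
\[
L_p\le e^{\beta\sigma_\beta(\ell_p)}L_p^{[\beta]},\qquad L_p^*\le(p+2)e^{2\sigma_2(\ell_{p+1})}L_p^\sharp,
\]
which gives the direct implications.

Conversely, let $p\ge1$ be such that $\kappa=S_p/(p+2)\ge1$. Bernoulli's inequality, used twice, gives for $t>0$
\[
\prod_{k\ge p}\big(1+t(\ell_p/\ell_k)^{1/\beta}\big)\ge(1+t)^{S_p}\ge(1+\kappa t)^{p+2}.
\]
Hence $g_\beta(\ell_ps)\le L_p(\ell_ps)^{-p}\max\{1,\kappa^\beta s\}^{-p-2}$ for $s>0$, and so
\[
L_{2p}^{[\beta]}\le L_p\ell_p^p\kappa^{-\beta p}\le\kappa^{-\beta p}L_{2p},\qquad
L_{2p}^\sharp\le2L_p\ell_p^{p+1}\kappa^{-2p-2}\le2(2p+1)\kappa^{-2p-2}L_{2p}^*.
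\]
Either relation in the statement thus bounds $\kappa$ independently of $p$, and \eqref{index} applies.
\end{proof}

For $\rho>0$ put $\lambda_k=\max\{1,\ell_k/\rho\}$. Then $\sigma_\beta(\rho)=\sum_k\lambda_k^{-1/\beta}$ and
\begin{equation}\label{ratio}
\frac{w(\rho s)}{w(\rho)}=\prod_k\min\Big\{1,\frac{\lambda_k}s\Big\}=\min_{j\in\N}\frac{\lambda_0\cdots\lambda_{j-1}}{s^j},\qquad s\ge1.
\end{equation}

\begin{lemma}\label{flat}
Let $B,\rho>0$ and $N\ge0$, and let $f$ be holomorphic for $\re\zeta>0$. If
\[
|f(\zeta)|\le B|\zeta|^N\frac{w(\rho|\zeta|^\beta)}{w(\rho)},\qquad\re\zeta\ge1,
\]
then $|f(2)|\le B\,2^Ne^{-\beta\sigma_\beta(\rho)/\pi}$.
\end{lemma}
\begin{proof}
The function $\zeta^{-N}f(\zeta)$ is bounded for $\re\zeta\ge1$, so the logarithm of its modulus is majorized by the Poisson integral over the line $\re\zeta=1$. With $a_k=\lambda_k^{1/\beta}\ge1$, \eqref{ratio} yields
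\[
\log\frac{|f(2)|}{2^NB}\le-\frac\beta\pi\sum_k\int_\R\frac{\log^+(|y|/a_k)}{1+y^2}\dd y
\le-\frac\beta\pi\sum_k\int_{a_k}^\infty\frac{\log(y/a_k)}{y^2}\dd y=-\frac\beta\pi\sum_k\frac1{a_k}.\qedhere
\]
\end{proof}

\subsection{Gelfand-Shilov spaces}\label{sub-GS}
Let $\M$ and $\A$ be weight sequences satisfying $\wlc$. We apply Subsection \ref{sub-aux} to $\LL=\widehat\M$. Thus $\ell_k=(k+1)m_k$, $p!M_p^*=L_p^*$ and $p!M_p^\sharp=L_p^\sharp$, in agreement with \eqref{two}. For $h>0$, let $X_h$ be the Banach space of measurable functions on $\R$ that vanish on $(-\infty,0)$ and satisfy
\[
\|\varphi\|_h:=\operatorname*{ess\,sup}_{x\ge0}\frac{|\varphi(x)|}{w(x/h)}=\sup_{p\in\N}\operatorname*{ess\,sup}_{x\ge0}\frac{x^p|\varphi(x)|}{h^pp!M_p}<\infty.
\]
Put $X=\bigcup_hX_h$ and $X^0=\bigcap_hX_h$. Consider the following three subspaces of $X_h$:
\begin{itemize}
\item the functions that are continuous on $[0,\infty)$;
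\item the functions $\varphi\in C^\infty(\R)$ with $\|\varphi^{(q)}\|_h<\infty$ for all $q\in\N$;
\item the functions $\varphi\in C^\infty(\R)$ with $\sup_q\|\varphi^{(q)}\|_h/(h^qq!A_q)<\infty$.
\end{itemize}
Their inductive limits as $h\to\infty$ are the spaces of \emph{Roumieu type} $\CM$, $\SM$ and $\SMA$ of \cite{DJS}. Their projective limits as $h\to0$ are the corresponding spaces of \emph{Beurling type}. By the Denjoy-Carleman theorem, $\SMA$ is trivial unless $\A$ satisfies $\nq$.

All these spaces are invariant under the dilations $D_h\varphi(x)=h^{-1}\varphi(x/h)$, and
\begin{equation}\label{dil}
\mu_p(D_h\varphi)=h^p\mu_p(\varphi),\qquad\|D_h\varphi\|_h=h^{-1}\|\varphi\|_1,\qquad|\mu_p(\varphi)|\le h^{p+1}L_p^*\|\varphi\|_h.
\end{equation}

\begin{remark}\label{normal}
The norms $\|\cdot\|_h$ make sense for any weight sequence $\M$, and they do not change when $\widehat\M$ is replaced by its log-convex minorant. Assuming $\wlc$ for $\M$ therefore excludes no space.
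\end{remark}

\subsection{Ultraholomorphic classes and the asymptotic Borel mapping}
Let $S$ be either the upper half-plane $\HH$ or the sector $S_\beta=\{|\arg z|<\pi\beta/2\}$ on the Riemann surface of the logarithm. The class $\cA_\M(S)$ consists of the holomorphic functions on $S$ with $|f^{(n)}|\le Ch^nn!M_n$ for some $C,h>0$ and all $n$. The class $\Au_\M(S)$ consists of the holomorphic functions on $S$ for which there are $a_q\in\C$ and $C,h>0$ with
\[
\Big|f(z)-\sum_{q<n}a_qz^q\Big|\le Ch^nM_n|z|^n,\qquad z\in S,\ n\in\N.
\]
In both cases a fixed $h$ defines a Banach space, normed by the least $C$. Taylor's formula gives $\cA_\M(S)\subseteq\Au_\M(S)$, with $q!a_q=f^{(q)}(0):=\lim_{z\to0}f^{(q)}(z)$. Cauchy's estimates show that restriction maps $\Au_\M(S_\delta)$ into $\cA_\M(S_\beta)$ if $\delta>\beta$. The \emph{asymptotic Borel mapping} is $\cB(f)=(q!a_q)_q\in\Lambda_\M$.

\subsection{Solid spaces}
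A subspace $V\subseteq\C^\N$ is \emph{solid} if $c\in V$ and $|b_p|\le|c_p|$ for all $p$ imply $b\in V$. The \emph{solid hull} of $V$ is the smallest solid space containing $V$, and its \emph{solid core} is the largest solid space contained in $V$.

We use Grothendieck's factorization theorem \cite[Thm.~24.33]{MV} in the following form. If Banach spaces $Z_n$ are continuously included in a Hausdorff locally convex space, then every continuous linear mapping from a Banach space into that space, with image in $\bigcup_nZ_n$, acts continuously into some $Z_n$.

\begin{lemma}\label{lift}
Let $Y_1\subseteq Y_2\subseteq\cdots$ be Banach spaces, and let $U:\bigcup_nY_n\to\C^\N$ be linear and continuous on each $Y_n$. If $c$ lies in the solid core of the image of $U$, then some $Y_n$ contains a bounded sequence $(y_p)_p$ with $Uy_p=c_pe_p$.
\end{lemma}
\begin{proof}
Apply the factorization theorem to the spaces $Z_n=U(Y_n)$, with their quotient norms, and to the mapping $(t_p)_p\mapsto(t_pc_p)_p$ on the space of bounded sequences.
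\end{proof}

\section{The Stieltjes moment problem in Gelfand-Shilov spaces}\label{sect-main}

In this section and the next, $\M$ is a weight sequence satisfying $\wlc$, $\A$ is a weight sequence satisfying $\wlc$ and $\nq$, and $\LL=\widehat\M$. We abbreviate $g=g_2$ and $\sigma=\sigma_2$.

\begin{theorem}\label{image}
Let $E$ be one of the spaces $\CM$, $\SM$, $\SMA$.
\begin{itemize}
\item[$(a)$] The solid hull of $\cM(E)$ is $\Lambda_{\M^*}$.
\item[$(b)$] If $\sum_k\ell_k^{-1/2}=\infty$, then $\cM$ is injective on $E$ and the solid core of $\cM(E)$ is $\Lambda_{\M^\sharp}=\{0\}$.
\item[$(c)$] If $\sum_k\ell_k^{-1/2}<\infty$, then $\cM$ is not injective on $E$, the image $\cM(E)$ is the same for the three spaces and for all $\A$, and its solid core is $\Lambda_{\M^\sharp}$.
\end{itemize}
In particular, for any positive sequence $\NN$ we have $\Lambda_\NN\subseteq\cM(E)$ if and only if $\NN\subset\M^\sharp$.
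\end{theorem}

The injectivity criterion is essentially classical and appears under $\lc$ and $\dc$ in \cite[Thm.~3.4]{DJS}. Part $(a)$ shows that $\Lambda_{\M^*}$ is the only possible solid target for a surjectivity theorem.

\begin{theorem}\label{surj}
The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\cM:\SMA\to\Lambda_{\M^*}$ is surjective.
\item[$(ii)$] $\cM:\SM\to\Lambda_{\M^*}$ is surjective.
\item[$(iii)$] $\cM:\CM\to\Lambda_{\M^*}$ is surjective.
\item[$(iv)$] $\cB:\cA_\M(\HH)\to\Lambda_\M$ is surjective.
\item[$(v)$] $\gamma(\widehat\M)>2$. (If $\M$ satisfies $\lc$, this means $\gamma(\M)>1$.)
\item[$(vi)$] The image under $\cM$ of one of the three spaces is solid.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{star}, $\M^*\approx\big(M_{p+1}(1+\log(\ell_{p+1}/\ell_p))\big)_p$. Hence $\Lambda_{\M^*}=\Lambda_\M$ under $\dc$, and $\M^*\approx(M_{p+1})_p$ under $\sm$.
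\end{remark}

The proofs rest on two propositions. The first produces functions with a single nonzero moment, and the second shows that this moment cannot be made substantially larger.

\begin{proposition}\label{biorth}
Let $\ell'$ be any positive sequence with $\sum_k(\ell'_k)^{-1/2}<\infty$, and let $p\in\N$. There is a measurable function $\varphi$ on $[0,\infty)$ with
\[
|\varphi|\le w^{\ell'},\qquad\cM(\varphi)=\Big(\int_0^\infty r^pg^{\ell'}(r)\dd r\Big)e_p.
\]
\end{proposition}
\begin{proof}
We omit the superscript $\ell'$. For a polynomial $P(x)=\sum_qa_qx^q$ put $\|P\|=\int_0^\infty|P|w$, and consider
\[
F(s)=e^sP(-e^s)G_2(e^{s/2}),\qquad|\operatorname{Im}s|\le\pi.
\]
By \eqref{G}, $F$ is $O(e^{-|\re s|})$ on the closed strip, and $\int_\R|F(t\pm i\pi)|\dd t\le\|P\|$.

Fix $\theta\in[-\pi,\pi]$ and choose a measurable $u$ with $|u|=1$ and $u(t)F(t+i\theta)=|F(t+i\theta)|$. The function $s\mapsto\int_\R u(t)F(t+s)\dd t$ is bounded and continuous on the strip, holomorphic inside, and at most $\|P\|$ in modulus on the boundary. By the three lines theorem, $\int_\R|F(t+i\theta)|\dd t\le\|P\|$. The lower bound in \eqref{G} now gives
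\[
\int_0^\infty|P(-re^{i\theta})|\,g(r)\dd r\le\|P\|.
\]
Averaging over $\theta$ and using $|a_p|r^p\le\frac1{2\pi}\int_{-\pi}^\pi|P(-re^{i\theta})|\dd\theta$, we obtain $|a_p|\int_0^\infty r^pg\le\|P\|$.

By the Hahn-Banach theorem, the functional $P\mapsto a_p\int_0^\infty r^pg$ extends to $L^1(w\dd x)$ with norm at most $1$. It is represented by a function $v$ with $|v|\le1$, and $\varphi=vw$ has the required properties.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that $\sum_k\ell_k^{-1/2}<\infty$. If $\|\varphi\|_1\le1$ and $\cM(\varphi)=ce_p$, then $|c|\le e^{22(p+2)}L_p^\sharp$.
\end{proposition}
\begin{proof}
Put $N=p+2$, choose $\rho$ with $\sigma(\rho)=8N$, and set
\[
I=\int_0^\rho x^pw(x)\dd x,\qquad J=4^NNI.
\]
Since $w$ is nonincreasing, $\rho^{p+1}w(\rho)\le(p+1)I$. By \eqref{gw}, $I\le e^{16N}L_p^\sharp$. Consider the function
\[
H(\zeta)=\int_0^\infty\frac{x^p\varphi(x)}{(1-u)^N}\dd x,\qquad u=-\frac{x}{2\rho\zeta^2},
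\]
which is holomorphic for $\re\zeta>0$.

Let $\re\zeta\ge1$ and $t=x/(2\rho)$. Then $|\zeta^2+t|=|\zeta+i\sqrt t|\,|\zeta-i\sqrt t|\ge1$, and hence $t\le|\zeta^2+t|+|\zeta|^2\le2|\zeta|^2|\zeta^2+t|$. Consequently,
\begin{equation}\label{u}
\frac1{|1-u|}\le|\zeta|^2,\qquad\frac{|u|}{|1-u|}\le2|\zeta|^2,\qquad\frac1{|1-u|}\le4|\zeta|^4\min\Big\{1,\frac\rho x\Big\}.
\end{equation}
The last inequality gives
\begin{equation}\label{Hbound}
|H(\zeta)|\le4^N|\zeta|^{4N}\big(I+\rho^{p+1}w(\rho)\big)\le J|\zeta|^{4N}.
\end{equation}

Next we use the vanishing moments. For $n\ge1$, expand $1=((1-u)+u)^{n+N-1}$ and divide by $(1-u)^N$. We get
\[
\frac1{(1-u)^N}=Q(u)+\frac{u^n}{1-u}\sum_{i=0}^{N-1}\binom{n+N-1}{i}\Big(\frac u{1-u}\Big)^{N-1-i},
\]
where $Q$ is a polynomial with $Q(0)=1$. By hypothesis, $\int_0^\infty x^p\varphi(x)Q(u)\dd x=c$. By \eqref{u}, the second term on the right has modulus at most $4^N|\zeta|^{2N}|2u|^n$. Thus
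\[
|H(\zeta)-c|\le4^N|\zeta|^{2N-2n}\rho^{-n}\int_0^\infty x^{p+n}w(x)\dd x.
\]
Put $j=n+N$. Bounding $w$ on $[\rho,\infty)$ by the $j$-th term in \eqref{ratio}, we find
\[
\int_0^\infty x^{p+n}w(x)\dd x\le\rho^nI+\rho^{p+n+1}w(\rho)\lambda_0\cdots\lambda_{j-1}\le NI\rho^n\lambda_0\cdots\lambda_{j-1}.
\]
It follows that
\[
|H(\zeta)-c|\le(J+|c|)\,|\zeta|^{6N}\frac{\lambda_0\cdots\lambda_{j-1}}{|\zeta|^{2j}},\qquad\re\zeta\ge1,
\]
for all $j>N$. For $j\le N$ the same estimate follows from \eqref{Hbound}, because $\lambda_k\ge1$. We take the minimum over $j$ and apply \eqref{ratio} and Lemma \ref{flat} with $\beta=2$:
\[
|H(2)-c|\le(J+|c|)\,2^{6N}e^{-16N/\pi}\le\tfrac12(J+|c|).
\]
As $|H(2)|\le16^NJ$, we conclude that $|c|\le3\cdot16^NJ\le3N64^Ne^{16N}L_p^\sharp\le e^{22N}L_p^\sharp$.
\end{proof}

\begin{lemma}\label{solve}
If $\sum_k\ell_k^{-1/2}<\infty$, then $\Lambda_{\M^\sharp}\subseteq\cM(X)$ and $\Lambda_{(\M^\sharp)}\subseteq\cM(X^0)$.
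\end{lemma}
\begin{proof}
Proposition \ref{biorth} provides $\varphi_p$ with $\|\varphi_p\|_1\le1$ and $\cM(\varphi_p)=L_p^\sharp e_p$. If $|c_p|\le C(h/2)^pL_p^\sharp$, then by \eqref{dil} the series $\sum_pc_p(h^pL_p^\sharp)^{-1}D_h\varphi_p$ converges in $X_h$, and its moment sequence is $c$.

For the second inclusion, choose $\varepsilon_k\in(0,1]$ with $\varepsilon_k\to0$ and $\sum_k(\varepsilon_k\ell_k)^{-1/2}<\infty$. Given $j$, let $\ell'_k=\ell_k$ for $k<j$ and $\ell'_k=\varepsilon_k\ell_k$ for $k\ge j$. Then $w^{\ell'}\le w$. Also $w^{\ell'}\in X^0$, because $x^nw^{\ell'}(x)\le\ell'_0\cdots\ell'_{n-1}\le C_hh^nL_n$ for every $h>0$. As $j\to\infty$, $g^{\ell'}$ increases to $g$. Monotone convergence and Proposition \ref{biorth} therefore give $\psi_p\in X^0$ with $\|\psi_p\|_1\le2$ and $\cM(\psi_p)=L_p^\sharp e_p$.

Given $c\in\Lambda_{(\M^\sharp)}$, choose $h_p>0$ with $h_p\to0$ and $|c_p|\le(h_p/2)^{p+1}L_p^\sharp$. The $p$-th term of $\sum_pc_p(h_p^pL_p^\sharp)^{-1}D_{h_p}\psi_p$ lies in $X^0$ and has norm at most $2^{-p}$ in $X_{h_p}$. So the series converges in every $X_h$, and its moment sequence is $c$.
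\end{proof}

We now regularize without changing the moments. The division by a generating function in $(b)$ is adapted from \cite{DE,DJS}. By $\nq$, we can fix a smooth function $\chi_0\ge0$ supported in $[0,1]$, with integral $1$, such that $|\chi_0^{(q)}|\le C_hh^qq!A_q$ for every $h>0$ \cite[Sect.~4]{Komatsu}.

\begin{lemma}\label{smooth}
$(a)$ The mapping $\varphi\mapsto\chi_0*\varphi$ is continuous from each $X_h$ into $\SMA$, and from $X^0$ into the corresponding space of Beurling type.

$(b)$ If $\sum_k\ell_k^{-1/2}<\infty$, there is a linear mapping $T$ on $X$ with the same continuity properties such that $\cM\circ T=\cM$.
\end{lemma}
\begin{proof}
If $0\le y\le x$, then $y\ge x/2$ or $x-y\ge x/2$. Hence
\begin{equation}\label{conv}
\|\varphi*\psi\|_{2h}\le\|\varphi\|_h\|\psi\|_{L^1}+\|\varphi\|_{L^1}\|\psi\|_h\le2hL_0^*\|\varphi\|_h\|\psi\|_h.
\end{equation}
Taking $\psi=\chi_0^{(q)}$, for which $\|\psi\|_h\le C_hh^qq!A_q/w(1/h)$, proves $(a)$.

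For $(b)$, write $\big(\int\chi_0(x)e^{xz}\dd x\big)^{-1}=\sum_pb_pz^p/p!$ near $z=0$. Then $|b_p|\le C^{p+1}p!$ for some $C$. With $S=\sum_k\ell_k^{-1/2}$ we have $g(r)\ge e^{-2S\sqrt r}$, so $L_p^\sharp\ge2(2p+1)!(2S)^{-2p-2}$. Thus $b\in\Lambda_{(\M^\sharp)}$, and Lemma \ref{solve} gives $\chi_1\in X^0$ with $\cM(\chi_1)=b$. The identity $\mu_p(\varphi*\psi)=\sum_j\binom pj\mu_j(\varphi)\mu_{p-j}(\psi)$ shows first that $\cM(\chi_0*\chi_1)=e_0$, and then that $T\varphi=\chi_0*\chi_1*\varphi$ has the same moments as $\varphi$. Continuity follows from \eqref{conv} and $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
$(a)$: By \eqref{dil}, $\cM(E)\subseteq\Lambda_{\M^*}$. Extend $w$ by zero to $(-\infty,0)$. For each $h>0$, the function $D_h(\chi_0*w)$ belongs to $\SMA$ and its $p$-th moment is at least $h^pL_p^*$.

Before turning to $(b)$ and $(c)$, note that if $0\ne\varphi\in E$ and $\cM(\varphi)\in\C e_p$, then $\varphi-2^pD_{1/2}\varphi$ lies in the kernel of $\cM$. This function is not zero, since the integrals of $|\varphi|$ and $|2^pD_{1/2}\varphi|$ against $x^{p+1}$ differ by a factor $2$.

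$(b)$: Let $\varphi\in E$ have zero moments. We may assume that it is real. The measures $\varphi^\pm\dd x$ then have the same moments $s_p$. Since $L_p^*\le1+L_{p+2}$ and $L_{p+2}\le L_2\ell_{p+1}^p$, we have $s_p\le C^{p+1}\ell_{p+1}^p$. So $\sum_{p\ge1}s_p^{-1/(2p)}=\infty$. By Carleman's criterion \cite[Ch.~4]{Schm}, this condition makes a positive measure on $[0,\infty)$ determined by its moments. Hence $\varphi=0$. By the observation above, $\cM(E)$ contains no $e_p$, so its solid core is $\{0\}$.

$(c)$: Lemma \ref{smooth} gives $\cM(E)=\cM(X)$, and this space contains $\Lambda_{\M^\sharp}$ by Lemma \ref{solve}. In particular it contains $e_0$, so $\cM$ is not injective on $E$. If $c$ belongs to the solid core, Lemma \ref{lift} gives $C,h>0$ and functions $\varphi_p$ with $\|\varphi_p\|_h\le C$ and $\cM(\varphi_p)=c_pe_p$. Proposition \ref{rigid}, applied to $(Ch)^{-1}D_{1/h}\varphi_p$, yields $|c_p|\le Ch^{p+1}e^{22(p+2)}L_p^\sharp$. Thus $c\in\Lambda_{\M^\sharp}$.
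\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
By Theorem \ref{image}, each of $(i)$, $(ii)$, $(iii)$ and $(vi)$ is equivalent to $\Lambda_{\M^*}=\Lambda_{\M^\sharp}$, that is, to $\LL^*\subset\LL^\sharp$. This is $(v)$, by Lemma \ref{lem-index}$(b)$. The equivalence of $(iv)$ and $(v)$ is proved in Theorem \ref{half} below, independently of the present theorem.
\end{proof}

\begin{example}
Let $m_k=(k+1)\log^\alpha(k+e)$ with $\alpha>2$. Then $\gamma(\M)=1$, so $\cM$ is neither injective nor surjective. Comparison with an integral shows that $-\log g(r)$ is comparable to $\sqrt r\,(\log r)^{1-\alpha/2}$ for large $r$. Hence
\[
\M^*\approx\M\approx\big(p!\log^{\alpha p}(p+e)\big)_p,\qquad\M^\sharp\approx\big(p!\log^{(\alpha-2)p}(p+e)\big)_p.
\]
The exact loss is the factor $\log^{2p}(p+e)$.
\end{example}

\begin{example}
Without $\dc$ one cannot keep the target $\Lambda_\M$, even as a subspace of the image: the inclusion $\Lambda_\M\subseteq\cM(E)$ may hold for a log-convex $\M$ with $\gamma(\M)=0$. Put $n_j=2^{j^2}-1$ and $m_k=t_j$ for $n_j\le k<n_{j+1}$. Here the $t_j$ are chosen inductively so that
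\[
t_j\ge n_{j+1}^{3n_{j+1}},\qquad r_j:=t_j/n_{j+1}^2\ge4n_jt_{j-1}\quad(j\ge1).
\]
Since $n_{j+1}/n_j\to\infty$, we have $\gamma(\M)=0$. Moreover, $\ell_{n_j-1}\le r_j\le\ell_{n_j}$ and $\sigma(r_j)\le n_j+\sum_{i\ge j}(r_j/r_i)^{1/2}\le n_j+2$. For $n_j\le p<n_{j+1}$, \eqref{gw} gives
\[
(p+1)e^{2(p+2)}L_p^\sharp\ge r_j^{p+1}w(r_j)=L_p\,r_j\prod_{k=n_j}^{p-1}\frac{r_j}{\ell_k}\ge L_p\,t_jn_{j+1}^{-3(p+1)}\ge L_p.
\]
So $\M\subset\M^\sharp$, and Theorem \ref{image} applies.
\end{example}

\section{The Beurling case and right inverses}\label{sect-right}

Under $\dc$, the characterizations of surjectivity and of right inverses in this section are due to Debrouwere \cite{Deb}, who derived them from Petzsche's theorems on the Borel mapping \cite{Petzsche}. Here they follow from Proposition \ref{biorth}, applied to suitable modifications of $\ell$.

\begin{theorem}\label{Beurling}
Let $E$ be one of the three spaces of Beurling type. Then $(a)$, $(b)$ and $(c)$ of Theorem \ref{image} hold with $\Lambda_{(\M^*)}$ and $\Lambda_{(\M^\sharp)}$ in place of $\Lambda_{\M^*}$ and $\Lambda_{\M^\sharp}$. Moreover, the following statements are equivalent:
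\begin{itemize}
\item[$(i)$] $\cM:E\to\Lambda_{(\M^*)}$ has a continuous linear right inverse.
\item[$(ii)$] $\cM:E\to\Lambda_{(\M^*)}$ is surjective.
\item[$(iii)$] $\gamma(\widehat\M)>2$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts $(b)$ and $(c)$ are proved as before, with $X^0$ in place of $X$ and with Lemma \ref{lift} applied to each single space $X_h$. For $(a)$, \eqref{dil} gives $\cM(E)\subseteq\Lambda_{(\M^*)}$. Given $c\in\Lambda_{(\M^*)}$, choose positive $h_p\to0$ with $|c_p|\le(h_p/2)^{p+1}L_p^*$, and choose $R_p$ with $\int_0^{R_p}x^pw(x/h_p)\dd x\ge h_p^{p+1}L_p^*/2$. Then $\varphi=\sum_p2^{-p}w(\cdot/h_p)1_{[0,R_p]}$ belongs to $X^0$, and $\chi_0*\varphi\in E$ satisfies $\mu_p(\chi_0*\varphi)\ge|c_p|$.

$(i)\Rightarrow(ii)$: Clear.

$(ii)\Rightarrow(iii)$: The solid core is then $\Lambda_{(\M^*)}$, so $\LL^*\subset\LL^\sharp$ and Lemma \ref{lem-index} applies.

$(iii)\Rightarrow(i)$: There are $a,\varepsilon>0$ with $a\ell_k\ge\big(\frac{k+1}{n+1}\big)^{2+2\varepsilon}\ell_n$ for $k\ge n$. Fix $p$, put $n=p+1$, and define
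\[
\ell'_k=\ell_k\min\Big\{1,\Big(\frac{n+1}{k+1}\Big)^\varepsilon\Big\}.
\]
Then $\sum_{k\ge n}(\ell_n/\ell'_k)^{1/2}\le C(n+1)$ with $C$ independent of $p$. Hence $g^{\ell'}(r)\ge4^{-n}e^{-2C(n+1)}w(r)$ for $r\le\ell_n$. By \eqref{star} and Proposition \ref{biorth}, there is $\varphi_p$ with $\cM(\varphi_p)=L_p^*e_p$ and $|\varphi_p|\le C_1^{p+1}w^{\ell'}$, where $C_1$ does not depend on $p$.

For $0<h<1$, at most $(p+2)h^{-1/\varepsilon}$ of the ratios $\ell'_k/\ell_k\le1$ exceed $h$. Thus $\ell'_0\cdots\ell'_{j-1}\le K_h^{p+2}h^jL_j$ for all $j$, with $K_h$ independent of $p$. It follows that $\|\varphi_p\|_h\le C_1^{p+1}K_h^{p+2}$. So $Rc=\sum_pc_p\varphi_p/L_p^*$ defines a continuous mapping $\Lambda_{(\M^*)}\to X^0$, and $T\circ R$ is the required right inverse.
\end{proof}

In the Roumieu case we need Petzsche's condition
\[
(\beta_2)\qquad\forall\varepsilon>0\ \exists n\ge2:\quad\limsup_{p\to\infty}\frac1{\ell_{np-1}}\Big(\frac{L_{np}}{L_p}\Big)^{\frac1{(n-1)p}}\le\varepsilon.
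\]

\begin{theorem}\label{Roumieu}
Let $E$ be one of the three spaces of Roumieu type. Then $\cM:E\to\Lambda_{\M^*}$ has a continuous linear right inverse if and only if $\gamma(\widehat\M)>2$ and $\widehat\M$ satisfies $(\beta_2)$.
\end{theorem}

The proof uses the nondecreasing functions
\[
W_t(x)=\frac{w(x/t)}{w(x)}=\prod_k\min\big\{t,\max\{1,x/\ell_k\}\big\},\qquad t\ge1.
\]

\begin{lemma}
Condition $(\beta_2)$ is equivalent to
\begin{equation}\label{B}
\forall h\ge1\ \exists t,C\ge1\ \forall p\in\N:\quad h^p\le CW_t(\ell_p).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Pi_{n,p}=\prod_{k=p}^{np-1}\ell_{np-1}/\ell_k$. The expression under the upper limit in $(\beta_2)$ is $\Pi_{n,p}^{-1/((n-1)p)}$.

Assume $(\beta_2)$. Given $h$, there is $n$ with $\Pi_{n,p}\ge h^{np}$ for large $p$. Take $t=h^n$. If $\ell_{np-1}/\ell_p\le t$, then $W_t(\ell_{np-1})\ge\Pi_{n,p}$. Otherwise $W_t(\ell_{np-1})\ge t^p$. In both cases $W_t(\ell_{np-1})\ge h^{np}$ for large $p$, and \eqref{B} follows by monotonicity.

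Conversely, \eqref{B} gives $h^{np-1}\le CW_t(\ell_{np-1})\le Ct^p\Pi_{n,p}$. The upper limit in $(\beta_2)$ is then at most $t^{1/(n-1)}/h$, which is at most $2/h$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Roumieu}]
By Theorem \ref{surj} we may assume that $\gamma(\LL)>2$, so that $\sigma(\ell_p)=O(p+1)$.

Suppose that \eqref{B} holds. Fix $p$, and let $\ell'$ be obtained from $\ell$ by adding $p$ further terms equal to $\ell_p$. Then $\sigma^{\ell'}\le\sigma+p$ and
\[
v(x):=(x/\ell_p)^pw^{\ell'}(x)=\min\{1,x/\ell_p\}^pw(x).
\]
Apply Proposition \ref{biorth} with the index $2p$, and multiply the resulting function by $(x/\ell_p)^p$. We obtain a function bounded by $v$ whose only nonzero moment is the $p$-th. By \eqref{gw}, this moment is at least
\[
e^{-2\sigma(\ell_{p+1})-2p}\int_{\ell_p/2}^{\ell_{p+1}}r^pv(r)\dd r\ge e^{-2\sigma(\ell_{p+1})-2p}\,2^{-p-1}\int_0^{\ell_{p+1}}r^pw(r)\dd r.
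\]
By \eqref{star}, there is therefore $\varphi_p$ with $\cM(\varphi_p)=L_p^*e_p$ and $|\varphi_p|\le C_1^{p+1}v$, where $C_1$ does not depend on $p$. The quotient $v(x)/w(x/t)$ is nondecreasing for $x\le\ell_p$ and equals $1/W_t(x)$ for $x\ge\ell_p$. Hence $\|\varphi_p\|_t\le C_1^{p+1}/W_t(\ell_p)$. By \eqref{B}, $Rc=\sum_pc_p\varphi_p/L_p^*$ maps each $\Lambda_{\M^*,h}$ continuously into some $X_t$. Thus $T\circ R$ is a continuous right inverse.

Conversely, let $R$ be a continuous linear right inverse and put $\varphi_p=R(L_p^*e_p)$. We apply the factorization theorem inside $L^1(\R)$. For each $h\ge1$ it gives $t_h,C_h\ge1$ with $\|\varphi_p\|_{t_h}\le C_hh^{-p}$ for all $p$. Let $K=2C_1t_1^2$ and $a=K\ell_{2p+1}$. Since $L_{2p+2}\le L_{p+1}\ell_{2p+1}^{p+1}$, \eqref{star} gives
\[
\int_a^\infty x^p|\varphi_p|\dd x\le\frac{C_1t_1^{2p+2}L_{2p+2}}{(p+1)a^{p+1}}\le\frac{L_{p+1}}{2(p+1)}\le\frac{L_p^*}2.
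\]
Therefore
\[
\frac{L_p^*}2\le\int_0^ax^p|\varphi_p|\dd x\le C_hh^{-p}W_{t_h}(a)L_p^*.
\]
For all $t\ge1$ and $x>0$ we have $W_t(Kx)\le W_t(x)W_K(Kx)$ and $W_K(Kx)\le K^{\sigma(Kx)}\le K^{\sqrt K\sigma(x)}$. Taking $x=\ell_{2p+1}$, we get
\[
h^p\le2C_hK_1^{p+1}W_{t_h}(\ell_{2p+1}),
\]
with $K_1$ independent of $h$ and $p$. As $h$ is arbitrary and $W_{t_h}$ is nondecreasing, \eqref{B} follows.
\end{proof}

\section{The Borel-Ritt problem}\label{sect-BR}

We begin with the counterpart of Proposition \ref{rigid} for asymptotic expansions.

\begin{lemma}\label{rigid2}
Let $\LL$ be a weight sequence satisfying $\lc$, and let $\beta>0$, $p\in\N$ and $c\in\C$. Suppose that $F$ is holomorphic for $\re\zeta>0$ and satisfies
\[
|F(\zeta)|\le\frac{|\zeta|}{\re\zeta}\frac{L_n}{|\zeta|^{\beta n}}\quad(n\le p),\qquad
|F(\zeta)-c\zeta^{-\beta p}|\le\frac{|\zeta|}{\re\zeta}\frac{L_n}{|\zeta|^{\beta n}}\quad(n>p).
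\]
Then $|c|\le C^{p+1}L_p^{[\beta]}$, where $C$ depends only on $\beta$.
\end{lemma}
\begin{proof}
Letting $\zeta\to+\infty$ with $n=p$ and $n=p+1$, we see that $|c|\le L_p$. Take $\rho>0$ with $\beta\sigma_\beta(\rho)\ge3(\beta p+2)$, and put $I=\sup_{0\le r\le\rho}r^pw(r)$. We claim that $|c|\le3\cdot2^{\beta p}I$.

If $2^\beta\rho\ge\ell_p$, then $L_p=\ell_p^pw(\ell_p)\le2^{\beta p}I$ and the claim holds. So assume $2^\beta\rho<\ell_p$. Then $I=\rho^pw(\rho)$. Put $H(\zeta)=\rho^p\zeta^{\beta p}F(\rho^{1/\beta}\zeta)$, let $\re\zeta\ge1$, and write $r=\rho|\zeta|^\beta$. If $r\ge\ell_p$, the minimum defining $w(r)$ is attained at some $n>p$, so $|H(\zeta)-c|\le|\zeta|r^pw(r)$. If $r\le\ell_p$, it is attained at some $n\le p$, so $|H(\zeta)|\le|\zeta|r^pw(r)$; in this case also $I\le r^pw(r)$. In both cases,
\[
|H(\zeta)-c|\le\Big(1+\frac{|c|}I\Big)|\zeta|r^pw(r)=(I+|c|)\,|\zeta|^{\beta p+1}\frac{w(r)}{w(\rho)}.
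\]
As $3/\pi>\log2$, Lemma \ref{flat} gives $|H(2)-c|\le(I+|c|)/2$. Also $|H(2)|\le(2^\beta\rho)^pw(2^\beta\rho)\le2^{\beta p}I$, and the claim follows.

If $\sum_k\ell_k^{-1/\beta}<\infty$, choose $\rho$ with $\beta\sigma_\beta(\rho)=3(\beta p+2)$. Then $I\le e^{3(\beta p+2)}L_p^{[\beta]}$ by \eqref{gw}. Otherwise every $\rho$ is allowed, and $I\to L_p^{[\beta]}$ as $\rho\to0$.
\end{proof}

The next theorem completes the proof of Theorem \ref{surj}. Its surjectivity criterion was obtained under $\dc$ in \cite{Deb}.

\begin{theorem}\label{half}
Let $\M$ be a weight sequence satisfying $\wlc$, and let $\LL=\widehat\M$. The solid core of $\cB(\cA_\M(\HH))$ is $\Lambda_\NN$, where $N_p=L_p^{[2]}/p!$. In particular, $\cB:\cA_\M(\HH)\to\Lambda_\M$ is surjective if and only if $\gamma(\widehat\M)>2$.
\end{theorem}
\begin{proof}
We first show that $\Lambda_\NN$ lies in the image. If $\sum_k\ell_k^{-1/2}=\infty$, then $\Lambda_\NN=\C e_0$ and constant functions suffice. Otherwise, let $P=\sum_qa_qx^q$ be a polynomial. The three lines theorem for $P(-e^s)G_2(e^{s/2})$ on $|\operatorname{Im}s|\le\pi$, together with \eqref{G} and Cauchy's estimate, gives
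\[
|a_p|L_p^{[2]}\le\sup_{x\ge0}|P(x)|w(x).
\]
By the Hahn-Banach and Riesz theorems, there is a measure $\nu_p$ on $[0,\infty)$, of total variation at most $1$, with $\int x^qw\dd\nu_p=L_p^{[2]}\delta_{pq}$. The function $f_p(z)=\int e^{ixz}w(x)\dd\nu_p(x)$ satisfies $|f_p^{(n)}|\le L_n$ on $\HH$ and $\cB(f_p)=i^pL_p^{[2]}e_p$. If $|c_p|\le C(h/2)^pL_p^{[2]}$, then $\sum_pc_p((ih)^pL_p^{[2]})^{-1}f_p(hz)$ belongs to $\cA_\M(\HH)$ and is a preimage of $c$.

Conversely, let $|f^{(n)}|\le L_n$ on $\HH$ for all $n$, and let $\cB(f)=ce_p$. For $\re\zeta>0$ put $F(\zeta)=\zeta\int_0^\infty f(i\tau/\zeta)e^{-\zeta\tau}\dd\tau$. Integration by parts gives
\[
F(\zeta)=\sum_{q<n}i^qf^{(q)}(0)\zeta^{-2q}+i^n\zeta^{1-2n}\int_0^\infty f^{(n)}(i\tau/\zeta)e^{-\zeta\tau}\dd\tau.
\]
Lemma \ref{rigid2} with $\beta=2$ yields $|c|\le C^{p+1}L_p^{[2]}$. By Lemma \ref{lift} and a dilation, the solid core is contained in $\Lambda_\NN$. The last assertion follows from Lemma \ref{lem-index}$(a)$.
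\end{proof}

\begin{theorem}\label{sector}
Let $\LL$ be a weight sequence satisfying $\lc$, and let $\beta>0$. The solid core of $\cB(\Au_\LL(S_\beta))$ is $\Lambda_{\LL^{[\beta]}}$. Moreover, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\cB:\cA_\LL(S_\beta)\to\Lambda_\LL$ is surjective.
\item[$(ii)$] $\cB:\Au_\LL(S_\beta)\to\Lambda_\LL$ is surjective.
\item[$(iii)$] $\beta<\gamma(\LL)$.
\end{itemize}
\end{theorem}
\begin{proof}
The substitution $z=\zeta^{-\beta}$ identifies $S_\beta$ with the half-plane $\re\zeta>0$. Lemmas \ref{lift} and \ref{rigid2} and a dilation show that the solid core is contained in $\Lambda_{\LL^{[\beta]}}$.

For the reverse inclusion we may again assume $\sum_k\ell_k^{-1/\beta}<\infty$. We cut off a monomial and restore holomorphy by the usual $\bar\partial$ correction. Fix $p$, choose $r>0$ with $r^pg_\beta(r)\ge L_p^{[\beta]}/2$, and put
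\[
a=r^{1/\beta},\qquad b_p=2^{-\beta p}r^pg_\beta(r).
\]
Take a smooth $\theta:\C\to[0,1]$ with $\theta=0$ for $|\zeta|\le a/2$, $\theta=1$ for $|\zeta|\ge a$, and $|\bar\partial\theta|\le2/a$. Let $v=b_p\zeta^{-\beta p}\bar\partial\theta/G_\beta$ for $\re\zeta>0$, and $v=0$ elsewhere. By \eqref{G}, $|v|\le2/a$, and $v$ vanishes for $|\zeta|>a$. So $u=\frac1{\pi\zeta}*v$ is continuous and satisfies $\bar\partial u=v$ and $|u|\le4$. Hence
\[
F(\zeta)=b_p\theta(\zeta)\zeta^{-\beta p}-G_\beta(\zeta)u(\zeta)
\]
is holomorphic for $\re\zeta>0$.

By \eqref{G}, $|G_\beta u|\le4L_n|\zeta|^{-\beta n}$ for all $n$. The functions $|b_p\theta\zeta^{-\beta p}|$, for $n\le p$, and $|b_p(1-\theta)\zeta^{-\beta p}|$, for $n>p$, are bounded by $r^ng_\beta(r)|\zeta|^{-\beta n}\le L_n|\zeta|^{-\beta n}$. Thus $f_p(z)=F(z^{-1/\beta})$ satisfies the estimates defining $\Au_\LL(S_\beta)$, with $C=5$, $h=1$ and expansion $b_pz^p$.

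Now let $|a_p|\le Ch^pL_p^{[\beta]}$ and put $t=2^{\beta+1}h$. Then $|a_p|/(b_pt^p)\le2^{1-p}C$. Hence $\sum_pa_p(b_pt^p)^{-1}f_p(tz)$ belongs to $\Au_\LL(S_\beta)$ and has the expansion $\sum_pa_pz^p$. This identifies the solid core.

Lemma \ref{lem-index}$(a)$ now gives $(ii)\Leftrightarrow(iii)$, and $(i)\Rightarrow(ii)$ is clear. For $(iii)\Rightarrow(i)$, apply $(ii)$ in a sector $S_\delta$ with $\beta<\delta<\gamma(\LL)$ and restrict to $S_\beta$.
\end{proof}

\begin{remark}
Theorem \ref{sector} includes the critical opening $\beta=\gamma(\LL)$, where surjectivity always fails. It does not decide that case for non-uniform expansions, whose constants may depend on the subsector.
\end{remark}

\end{document}
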